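\documentclass[10pt]{amsproc}
\usepackage{amssymb}

\newcommand{\bbz}{{\mathbb Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hoch}{HH}
\DeclareMathOperator{\Inn}{Inn}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{sit}[definition]{}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title[Self-injective but no Outer Derivations]
{Self-injective Algebras\\ with no Outer Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{The Results}

Let $k$ be a field, $Q$ a finite quiver, and $J\subset kQ$ the ideal of the
path algebra generated by the arrows. An ideal $I$ is {\em admissible\/} if it
lies between $J^2$ and some power of $J$, and $Q$ is then the {\em ordinary
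quiver\/} of $\Lambda=kQ/I$. We ask what the vanishing of
$$
\Hoch^1(\Lambda)=\Der_k(\Lambda,\Lambda)/\Inn(\Lambda),
$$
the space of {\em outer derivations\/}, can tell about $Q$.

Over an algebraically closed field it excludes oriented cycles when $\Lambda$
is of finite representation type \cite{BL2} or special biserial \cite{ABL}.
Buchweitz and Liu \cite{BL1} discovered that it does not do so in general.
Over any field they constructed algebras without outer derivations whose quiver
is a loop joined to a source and to a sink, and they indicated how to
accommodate several loops in large or zero characteristic. The source and the
sink are essential to their method, since the relations between these two
vertices are what eliminates the derivations of the loop.

For self-injective algebras the evidence has pointed the other way. A symmetric
algebra whose quiver has a loop admits an outer derivation
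\cite[Theorem 1.2]{BKL}, and Linckelmann has conjectured that so does every
non-semisimple block of a finite group algebra; see \cite{Lin}, and \cite{ABR}
for recent progress. We know of no earlier example of a non-semisimple algebra
without outer derivations that is self-injective, or that is local.

Our first result settles the question for all {\em strongly connected\/}
quivers, those in which any vertex can be reached from any other by a path,
once $k$ has enough roots of unity. No auxiliary vertices are needed, and the
only obstruction is the obvious one.

\begin{theorem}\label{main}
Let $Q$ be a strongly connected quiver with at least one arrow.
\begin{enumerate}
\item If $Q$ is a single oriented cycle, then $\Hoch^1(kQ/I)\ne0$ for every
field $k$ and every admissible ideal $I$.
\item If $Q$ is not a single oriented cycle, then for each $N\ge2$ there is an
integer $n_0$ with the following property. Over every field $k$ containing a
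root of unity of order at least $n_0$, there is an admissible ideal
$I\subseteq J^N$ such that $kQ/I$ is self-injective and $\Hoch^1(kQ/I)=0$.
\end{enumerate}
\end{theorem}

The hypothesis in (2) holds for all algebraically closed fields and for all but
finitely many finite fields. As $N$ is arbitrary, over an algebraically closed
field every algebra $kQ/I'$ on such a quiver is a quotient of one with the same
quiver and no outer derivations.

\begin{corollary}\label{local}
Over an algebraically closed field, the ordinary quivers of the connected
non-semisimple self-injective algebras without outer derivations are exactly
the strongly connected quivers that have an arrow and are not oriented cycles.
Among these algebras there are local ones with any number $r\ge2$ of loops.

Over an arbitrary field $k$ there is a local self-injective algebra
$\Lambda\ne k$ with residue field $k$ and $\Hoch^1(\Lambda)=0$.
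\end{corollary}

The second result needs no hypothesis on the field. It shows that for symmetric
algebras the loop is the only forbidden subquiver.

\begin{theorem}\label{symmetric}
Let $k$ be any field and $Q$ a quiver with at least two vertices. Then $Q$ is a
subquiver of the ordinary quiver $Q'$ of a symmetric algebra $kQ'/I$ without
outer derivations if and only if $Q$ has no loops. In that case $Q'$ can be
chosen connected and with the same vertices as $Q$.

In particular, a connected non-semisimple symmetric algebra of the form $kQ'/I$
with $r$ simple modules and no outer derivations exists if and only if $r\ge2$.
\end{theorem}

We first attach a Frobenius algebra to a finite set of closed paths, and then
give two criteria, (\ref{first criterion}) and (\ref{second criterion}), for all
its derivations to be inner. The remaining work is to find sets of paths that
meet them. Two small examples can be read directly after the first criterion: a
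local algebra on two generators in (\ref{two loops}), and a symmetric algebra
of dimension $66$ in (\ref{prism}).

\section{The Basic Structure}

In this section and the next, $k$ is any field and $Q$ is a connected quiver
with set of arrows $Q_1\neq\emptyset$. Paths are written from left to right, so
that a path $p$ from $i$ to $j$ satisfies $p=e_ipe_j$, where $e_i$ is the
trivial path at $i$. Its length is $|p|$. Two paths are {\em parallel\/} if they
have the same source and the same target. The {\em rotations\/} of a closed path
$w$ are the paths $qp$ with $w=pq$.

\begin{definition}
Let $\chi\colon Q_1\to k^\times$ be a function, extended multiplicatively to
paths. A finite set $W$ of closed paths of positive length is a {\em cycle
system\/} for $\chi$ if the following hold.
\begin{enumerate}
\item[(W1)] $W$ is closed under rotation, no $w\in W$ is a proper power, and
$\chi(w)=1$ for all $w\in W$.
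\item[(W2)] Every arrow occurs in some element of $W$.
\item[(W3)] If $av\in W$ and $uv\in W$, where $a$ is an arrow and $u,v$ are
paths, then $u=a$.
\end{enumerate}
A path $u$, possibly trivial, is a {\em segment\/} if $uv\in W$ for some path
$v$.
\end{definition}

\begin{sit}\label{construction}
Choose a representative $w$ of each rotation class in $W$. Define a linear form
$\lambda$ on $kQ$ by $\lambda(qp)=\chi(p)^{-1}$ whenever $w=pq$, and by
$\lambda=0$ on all paths outside $W$. This is unambiguous by (W1). If $\nu$ is
the automorphism of $kQ$ with $\nu(p)=\chi(p)p$ for all paths $p$, then
\begin{equation}\label{twisted}
\lambda(xy)=\lambda(y\,\nu(x))\qquad\text{for all }x,y\in kQ.
\end{equation}
In particular $\lambda\nu=\lambda$. We set
$$
I=\{x\in kQ\mid \lambda(xy)=0\text{ for all }y\in kQ\},\qquad
\Lambda(W,\chi)=kQ/I .
$$
Presenting a Frobenius algebra by its linear form in this way is classical. The
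form $\lambda$ is a twisted superpotential much as in \cite{BSW}, except that it
will not be homogeneous.
\end{sit}

\begin{lemma}\label{structure}
The subspace $I$ is an admissible ideal, and $\Lambda=\Lambda(W,\chi)$ is a
Frobenius algebra with form $\lambda$ and Nakayama automorphism $\nu$. It is
symmetric if $\chi=1$. A path is nonzero in $\Lambda$ if and only if it is a
segment, and any two elements of $W$ with the same source are proportional in
$\Lambda$.
\end{lemma}

\begin{proof}
By definition $I$ is a right ideal, and by (\ref{twisted}) it is a left ideal
that is stable under $\nu$. A path lies in $I$ exactly when it is not a segment,
so $I$ contains all long paths. The form $\lambda$ is nondegenerate on $\Lambda$
by construction.

Given an arrow $a$, choose $v$ with $av\in W$. By (W3), $\lambda(xv)$ is a
nonzero multiple of the coefficient of $a$ in $x$. Thus no element $x\in I$
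involves an arrow. Applying this to $xa$ shows that $x$ does not involve the
trivial path at the source of $a$ either. Every vertex is the source of an arrow
by (W2), and so $I\subseteq J^2$.

Finally, let $w=av\in W$ start at $i$. If $wp\in W$, then $pav\in W$, and (W3)
shows that $p$ is trivial. Hence $\lambda(wy)$ equals $\lambda(w)$ times the
coefficient of $e_i$ in $y$. It follows that the class of $w/\lambda(w)$ in
$\Lambda$ depends only on $i$.
\end{proof}

\section{The Derivations}

Let $\Lambda=\Lambda(W,\chi)$. Subtracting from a derivation $D$ the inner
derivation $[\sum_iD(e_i)e_i,\ ]$ makes it {\em normalized\/}, that is, zero on
all $e_i$. A normalized derivation maps each $e_i\Lambda e_j$ to itself. We call
it {\em diagonal\/} if $D(a)=\gamma(a)a$ for all arrows $a$ and some function
$\gamma\colon Q_1\to k$. Extending $\gamma$ additively to paths, one then has
$D(p)=\gamma(p)p$ for every path $p$.

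A function $\gamma$ is a {\em coboundary\/} if there are scalars $t_i$ with
$\gamma(a)=t_i-t_j$ for each arrow $a\colon i\to j$. We say that $W$ is
{\em taut\/} if every $\gamma\colon Q_1\to k$ that is constant on $W$ is a
coboundary. The constant is not assumed to be zero.

\begin{lemma}\label{diagonal}
If $W$ is taut, then every diagonal derivation of $\Lambda$ is inner.
\end{lemma}

\begin{proof}
Two elements $w,w'\in W$ with the same source are nonzero and proportional in
$\Lambda$, so $\gamma(w)=\gamma(w')$. Since $\gamma$ is invariant under rotation
and $Q$ is connected, (W2) shows that $\gamma$ is constant on $W$. It is thus a
coboundary, and the derivation equals $[\sum_it_ie_i,\ ]$.
\end{proof}

It remains to find conditions under which every derivation is diagonal up to an
inner one. The first rests on the fact that the Nakayama automorphism acts
trivially on Hochschild cohomology. This is due to Guccione and Guccione
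\cite{GG} for automorphisms of finite order, given the relevant roots of unity,
and to Su\'arez-\'Alvarez \cite{SA} in general. We recall the argument in degree
one.

\begin{lemma}\label{Nakayama}
For every derivation $D$ of $\Lambda$, the derivation $D-\nu^{-1}D\nu$ is inner.
\end{lemma}

\begin{proof}
Let $z\in\Lambda$ be the element with $\lambda(D(x))=\lambda(zx)$ for all $x$.
Apply this identity to $xy$ and to $y\nu(x)$, and use (\ref{twisted}) in the
second case. This gives
\begin{align*}
\lambda(D(x)y)+\lambda(xD(y))&=\lambda(zxy),\\
\lambda\big((\nu^{-1}D\nu)(x)\,y\big)+\lambda(xD(y))&=\lambda(xzy).
\end{align*}
As $\lambda$ is nondegenerate, subtraction yields $D-\nu^{-1}D\nu=[z,\ ]$.
\end{proof}

\begin{proposition}\label{first criterion}
Let the values of $\chi$ be roots of unity, and let $W$ satisfy {\em (W1)},
{\em (W2)} and the following condition.
\begin{enumerate}
\item[(C)] If a segment $u$ is parallel to an arrow $a$ and $\chi(u)=\chi(a)$,
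then $u=a$.
\end{enumerate}
Then $W$ is a cycle system. If it is taut, then $\Hoch^1(\Lambda(W,\chi))=0$.
\end{proposition}

\begin{proof}
If $av,uv\in W$, then $u$ is a segment parallel to $a$ with
$\chi(u)=\chi(v)^{-1}=\chi(a)$. So (C) implies (W3).

The order $n$ of $\nu$ is the order of a finite subgroup of $k^\times$, and is
therefore invertible in $k$. By Lemma (\ref{Nakayama}), a normalized derivation
$D$ differs by an inner one from
$$
\overline D=\frac1n\sum_{h=0}^{n-1}\nu^{-h}D\nu^h,
$$
which is normalized and commutes with $\nu$. For an arrow $a\colon i\to j$, the
element $\overline D(a)$ thus lies in the $\chi(a)$-eigenspace of $\nu$ on
$e_i\Lambda e_j$. That space is spanned by the segments $u$ parallel to $a$ with
$\chi(u)=\chi(a)$, so it equals $ka$ by (C). Hence $\overline D$ is diagonal, and
Lemma (\ref{diagonal}) applies.
\end{proof}

For $\chi=1$, condition (C) does not allow parallel arrows. The second criterion
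does.

\begin{proposition}\label{second criterion}
Assume that $Q$ has no loops. Let $W$ be a finite set of closed paths that is
closed under rotation and satisfies {\em (W2)} and the following conditions, in
which $a,b,c,d$ denote arrows.
\begin{enumerate}
\item[(S1)] Each element of $W$ has length at least three and no repeated arrow.
Each path of length two is the beginning of at most one element of $W$.
\item[(S2)] If $ab$ is closed, then exactly one of $ab$ and $ba$ is a segment.
\item[(S3)] If $abc$ is closed and $ab$, $bc$ are segments, then $abc\in W$.
\item[(S4)] If $abcd$ is closed, then $abc$ and $cda$ are not both segments.
\end{enumerate}
Then $W$ is a cycle system for $\chi=1$. If it is taut, then
$\Hoch^1(\Lambda(W,1))=0$.
\end{proposition}

\begin{proof}
Condition (W1) is clear. If $av,uv\in W$, then $va$ and $vu$ are elements of $W$
with the same first two arrows, which proves (W3).

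Consider a closed path $a_1\cdots a_r$ of positive length that is not in $W$.
Then $r\ge2$. Reading indices modulo $r$, put
$$
v_i=a_{i+1}\cdots a_{i+r-1},\qquad y_i=a_iv_i=v_{i-1}a_{i-1},\qquad
T=\{i\mid v_i\text{ is a segment}\}.
$$
We claim that one of the following holds:
\begin{enumerate}
\item[(a)] no rotation $y_i$ is a segment, and $T$ has at most one element;
\item[(b)] exactly one rotation $y_h$ is a segment, and $T=\{h-1,h\}$.
\end{enumerate}
Note that $i-1,i\in T$ whenever $y_i$ is a segment. For $r=2$ we have (b) by
(S2), and for $r=3$ we have (a) by (S3). Let $r\ge4$ and take two distinct
elements of $T$. After a rotation they are $1$ and $j$, with $0\le j-2\le r-j$.
If $r-j\le1$, then $r=4$ and $j=3$, contrary to (S4). Hence the path
$a_{j+1}\cdots a_r$, with which $v_1$ ends and $v_j$ begins, has length at least
two. Let $w$ be the element of $W$ that begins with $v_1$. By (S1), the path
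$v_1a_1\cdots a_{j-1}$ is the beginning of a power of $w$. As $a_1$ is not a
loop, $v_1$ is not closed, so $|w|\ge r$ and $y_2=v_1a_1$ is a segment. If
$j\geq3$, the next arrow is $a_2$ again, and (S1) forces $w=y_2$, which is not in
$W$. Thus $j=2$. So any two elements of $T$ are neighbours, and the claim follows.

Now let $D$ be a normalized derivation and set $\delta_i=\lambda(D(a_i)v_i)$.
Then $\delta_i=0$ for $i\notin T$. Moreover $\sum_i\delta_i=0$. Indeed, since
$\lambda$ is a trace, this sum equals $\lambda(D(y_i))$ for each $i$, and some
$y_i$ vanishes in $\Lambda$. In case (a) all $\delta_i$ are therefore zero. In
case (b) we have $\delta_{h-1}=-\delta_h$, and the others are zero.

Let $U$ be the set of closed segments of positive length that are not in $W$.
For $u\in U$ there is a unique path $u^*$ with $uu^*\in W$. It is closed and
nontrivial, so of length at least two. By (S1), $\lambda(u^*p)$ is thus $1$ for
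$p=u$ and $0$ for all other paths $p$. Write $u=a_uv_u$ with $a_u$ an arrow, and
put
$$
z=\sum_{u\in U}\lambda(D(a_u)v_u)\,u^*\ \in\ \bigoplus_i e_i\Lambda e_i .
$$
Then $\lambda(zy_i)$ equals $\delta_i$ if $y_i$ is a segment, and $0$ otherwise.
In both cases (a) and (b) we obtain
$$
\lambda([z,a_i]\,v_i)=\lambda(zy_i)-\lambda(zy_{i+1})=\delta_i
\qquad\text{for all }i.
$$
Hence the normalized derivation $D'=D-[z,\ ]$ satisfies $\lambda(D'(a)v)=0$ for
every arrow $a$ and every path $v$ with $av\notin W$. By (W3), all paths $v$ with
$av\in W$ are equal in $\Lambda$, so $\lambda(D'(a)v)$ takes a single value
$\gamma(a)$ on them. Now $D'(a)-\gamma(a)a$ is orthogonal to all paths, and hence
zero. Thus $D'$ is diagonal, and Lemma (\ref{diagonal}) applies.
\end{proof}

\section{Examples from Roots of Unity}

We begin with an example that already shows the mechanism.

\begin{example}\label{two loops}
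Let $Q$ consist of two loops $x,y$, and let $\zeta\in k$ be a primitive $21$st
root of unity. Put $\chi(x)=\zeta$ and $\chi(y)=\zeta^{13}$, and let $W$ consist
of the rotations of
$$
x^8y,\qquad x^3y^3,\qquad xy^8 .
$$
Conditions (W1) and (W2) hold. If a segment contains $i$ letters $x$ and $j$
letters $y$, then $(i,j)$ is bounded componentwise by $(8,1)$, $(3,3)$ or
$(1,8)$. In that range, $i+13j\equiv1\bmod 21$ only for $(1,0)$, and
$i+13j\equiv13\bmod 21$ only for $(0,1)$. So (C) holds. If $\gamma$ is constant
on $W$, then $5\gamma(x)=2\gamma(y)$ and $2\gamma(x)=5\gamma(y)$, which gives
$\gamma=0$ because $21\ne0$ in $k$. By (\ref{first criterion}), the local
Frobenius algebra $\Lambda(W,\chi)$ has no outer derivations.
\end{example}

\begin{sit}\label{setup}
Now let $Q$ be a strongly connected quiver with $r\ge1$ arrows that is not an
oriented cycle, and let $N\ge2$. Choose an oriented cycle $c$ without repeated
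vertices, of length $\ell\geq 1$. Some arrow $b$ outside $c$ starts at a vertex
$o$ of $c$, for otherwise $Q$ would be equal to $c$. Regard $c$ as a closed path
at $o$. Let $d$ be the closed path at $o$ that consists of $b$ followed by a
shortest path back to $o$. It has no repeated arrow.

For each vertex $i$ fix paths $p_i$ from $o$ to $i$ and $q_i$ from $i$ to $o$.
Let $f_1=f_2=e_o$, and let $f_3,\dots,f_L$ be the closed paths $p_i\,p\,q_j$,
where $p\colon i\to j$ runs through all paths of length less than $N$. Finally,
set
$$
K_0=2+|d|+\max_l|f_l|,\qquad K=2K_0+2 .
$$
These data depend only on $Q$ and $N$, as will all implied constants below.
\end{sit}

We shall take $\chi=\zeta^{\omega}$, with $\zeta$ of order $n$ and $\omega$ an
integral weight, extended additively to paths. The closed paths in $W$ will have
weight $n$, except for one rotation class of weight $2n$. That class removes the
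derivation defined by $\omega$ itself. The point of the next lemma is to make it
compatible with (C).

\begin{lemma}\label{weights}
For every sufficiently large integer $n$ there are a prime $m\nmid 2n$ with
$n^{1/4}<m\le16n^{1/4}$ and a function $\omega\colon Q_1\to\bbz$ such that the
following hold, with $\mu=2m/(3\ell)$.
\begin{enumerate}
\item[(i)] The weights $\omega(a)$ for $a\ne b$ are distinct and lie strictly
between $\mu$ and $2\mu$, while $2\mu\le\omega(b)<2\mu+m$.
\item[(ii)] $\omega(c)=m$ and $\omega(d)\equiv2n\bmod m$.
\item[(iii)] $\sum_a\eta_a\omega(a)\not\equiv0\bmod m$ for every
$\eta\in\bbz^{Q_1}$ with $\eta_b\ne0$ and $|\eta_a|\le K$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertrand's postulate the given range contains four primes. Their product
exceeds $n$, so one of them, $m$, does not divide $n$. For large $n$ we have
$m>4K$.

Consider the integer vectors $(\omega(a))_{a\ne b}$ with entries strictly between
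$\mu$ and $2\mu$ and with $\omega(c)=m$. The midpoint of this interval is
$m/\ell$, so for large $m$ there are at least $\varepsilon m^{r-2}$ such vectors,
with a constant $\varepsilon>0$. They are distinct modulo $m$, as $\mu<m$. Each
of them determines $\omega(b)$ through (i) and (ii).

Let $\eta$ be as in (iii). After eliminating $\omega(b)$ by means of (ii), the
congruence to be avoided reads
$$
2n\eta_b+\sum_{a\ne b}\eta'_a\,\omega(a)\equiv0\bmod m,
\qquad\text{with } |\eta'_a|\le2K .
$$
If $\eta'$ is an integer multiple of the characteristic vector of $c$, this says
that $m$ divides $2n\eta_b$, which is false. Otherwise $\eta'$ and that
characteristic vector are linearly independent modulo $m$, and at most $m^{r-3}$
of our vectors satisfy the congruence. For the same reason, an equality
$\omega(a)=\omega(a')$ for two distinct arrows $a,a'\ne b$ holds for at most
$m^{r-3}$ of them. The number of these conditions does not depend on $n$, so for
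large $n$ some vector avoids them all.
\end{proof}

\begin{sit}\label{words}
Let $n$ be large and take $m$ and $\omega$ as in Lemma (\ref{weights}). Since
$\omega(d)$ is prime to $m$, we can choose successively integers
$h_1,\dots,h_L$ between $2$ and $Lm+1$, with $h_2=h_1+m$, such that the numbers
$\omega(d^{h_l}f_l)$ are distinct and congruent to $n$ modulo $m$. These numbers
are $O(m^2)$, hence $O(n^{1/2})$. Define
$$
w_0=d\,c^{s_0},\qquad w_l=d\,c^{s_l}\,d^{\,h_l-1}f_l\quad(1\le l\le L),
$$
where the integers $s_l$ are determined by
$$
\omega(w_0)=2n,\qquad \omega(w_l)=n\quad(1\le l\le L).
$$
For large $n$ the integers $s_0,\dots,s_L$ are distinct and exceed $K_0$. Let $W$
be the set of all rotations of $w_0,\dots,w_L$.

Read cyclically, $w_l$ is cut by the occurrences of $b$ into {\em stretches\/}
that do not contain $b$. One stretch has length $|d|-1+\ell s_l$, and all others
are shorter than $K_0$. We record two consequences.
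\begin{enumerate}
\item[(a)] The long stretch identifies $l$ and the position within $w_l$. In
particular, no $w_l$ is a proper power.
\item[(b)] Let $u$ be a segment that does not contain $b$, or that is part of a
rotation of $w_0$. After discarding full turns around $c$, it contains each arrow
at most $K_0$ times. Discarding such turns does not change $\omega(u)$ modulo $m$.
\end{enumerate}
\end{sit}

\begin{proposition}\label{strongly connected}
In the situation of {\em (\ref{words})}, let $\zeta\in k$ be a root of unity of
order $n$ and put $\chi(a)=\zeta^{\omega(a)}$. Then $W$ is a taut cycle system
for $\chi$ that satisfies {\em (C)}, and the associated ideal $I$ is contained in
$J^N$.
\end{proposition}

\begin{proof}
Condition (W1) follows from (\ref{words}.a) and the choice of weights. Condition
(W2) holds because every arrow occurs in some $f_l$.

To prove (C), let $uv\in W$ and let $a$ be an arrow parallel to $u$ with
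$\omega(a)\equiv\omega(u)\bmod n$. Then $\omega(av)$ is a positive multiple of $n$
that is less than $\omega(uv)+n$. So either $\omega(av)=\omega(uv)$, or else $uv$
is a rotation of $w_0$ and $\omega(av)=n$.

In the latter case $2\omega(av)-\omega(d)\equiv0\bmod m$. By (\ref{words}.b) this
is a congruence of the kind considered in (\ref{weights}.iii), and its coefficient
$\eta_b$ is odd, a contradiction.

Hence $\omega(u)=\omega(a)$. If $u$ contains $b$, then $u=b=a$, since $b$ has the
strictly largest weight. Assume that $u$ does not contain $b$. Then $a=b$ is
impossible, again by (\ref{words}.b) and (\ref{weights}.iii). So $a\neq b$, and
(\ref{weights}.i) shows that $u$ is a single arrow and equal to $a$. This proves
(C).

Next let $\gamma\colon Q_1\to k$ be constant on $W$. As $h_2-h_1=m$ and
$s_1-s_2=\omega(d)$, comparison of $w_1$ with $w_2$ gives
$m\gamma(d)=\omega(d)\gamma(c)$. Since $m$ and $\omega(d)$ are coprime, there is
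$t\in k$ with $\gamma(c)=tm$ and $\gamma(d)=t\omega(d)$. Then
$$
tn=\gamma(w_1)=\gamma(w_0)=2tn .
$$
The order $n$ of $\zeta$ is nonzero in $k$, so $t=0$. Thus $\gamma$ vanishes on
$c$, on $d$ and on $W$, and therefore on every $f_l$. In particular it vanishes on
$p_jq_j$ for each vertex $j$ and on $p_iaq_j$ for each arrow $a\colon i\to j$.
This gives $\gamma(a)=\gamma(p_j)-\gamma(p_i)$, and so $W$ is taut.

Finally, let $p\colon i\to j$ be a path of length less than $N$, and choose $l$
with $f_l=p_ipq_j$. Put $v=q_j\,d\,c^{s_l}d^{\,h_l-1}p_i$, so that $pv\in W$. The
path $v$ contains the long stretch of $w_l$ together with the two arrows $b$ that
bound it. By (\ref{words}.a), $uv\in W$ therefore implies $u=p$. For $x\in I$, the
equation $\lambda(xv)=0$ now says that $p$ does not occur in $x$. Hence
$I\subseteq J^N$.
\end{proof}

The excluded quivers are easy to deal with.

\begin{lemma}\label{cycle}
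If $Q$ is an oriented cycle and $I$ is admissible, then $\Hoch^1(kQ/I)\ne0$.
\end{lemma}

\begin{proof}
Every nonzero element of $e_i(kQ)e_j$ is a path times a polynomial, with nonzero
constant term, in the cycle at $j$. That cycle is nilpotent modulo $I$, so $I$ is
spanned by paths. Every $\gamma\colon Q_1\to k$ thus defines a diagonal derivation
of $kQ/I$. If this derivation equals $[z,\ ]$, then $z$ commutes with all $e_i$,
and reduction modulo $J^2$ shows that $\gamma$ is a coboundary. But a function
that is $1$ on one arrow and $0$ on the others is not a coboundary.
\end{proof}

\noindent{\sc Proof of Theorem} (\ref{main}): Part (1) is Lemma (\ref{cycle}).
Part (2) follows from (\ref{strongly connected}), (\ref{structure}) and
(\ref{first criterion}).\qed

\section{Arbitrary Fields}

From now on $k$ is arbitrary. Local examples are obtained by descent, at the price
of more loops.

\begin{lemma}\label{descent}
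There is a local self-injective $k$-algebra $\Lambda\ne k$ with residue field $k$
and $\Hoch^1(\Lambda)=0$.
\end{lemma}

\begin{proof}
Adjoin to $k$ a root of unity of large order prime to the characteristic. This
gives a finite Galois extension $k'$, with group $G$, over which Theorem
(\ref{main}) provides a self-injective algebra $\Gamma$ on two loops with
$\Hoch^1(\Gamma)=0$. The tensor product
$\Gamma'=\bigotimes_{\sigma\in G}\Gamma^\sigma$ over $k'$ of its Galois conjugates
is local and self-injective, with residue field $k'$. The K\"unneth formula for
finite dimensional algebras \cite[Chapter XI]{CE},
$$
\Hoch^1(A\otimes B)\cong
\big(\Hoch^1(A)\otimes Z(B)\big)\oplus\big(Z(A)\otimes\Hoch^1(B)\big),
$$
where $Z$ denotes the centre, gives $\Hoch^1(\Gamma')=0$. The group $G$ acts
semilinearly on $\Gamma'$ by permuting the factors, and the algebra $\Lambda$ of
invariants satisfies $\Lambda\otimes_kk'\cong\Gamma'$. The radical and $\Hoch^1$
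commute with this extension of scalars, and self-injectivity descends along it.
\end{proof}

\noindent{\sc Proof of Corollary} (\ref{local}): In view of (\ref{main}) and
(\ref{descent}), we need only recall why the quiver of a connected self-injective
algebra $\Lambda=kQ/I$ is strongly connected. Let $X$ be a set of vertices that no
arrow leaves. The modules $e_i\Lambda$ for $i\in X$ have all their composition
factors in $X$. They are injective with distinct simple socles, so they are the
injective hulls of the simple modules at $X$. Hence no arrow enters $X$ either,
and $X$ is empty or contains all vertices.\qed

\medskip
We turn to symmetric algebras, so that $\chi=1$. The following example uses a
quiver drawn on a surface with all faces oriented, a device familiar from dimer
models. What matters here is that the two orientations occur in unequal numbers.

\begin{example}\label{prism}
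Let the vertices of $Q$ be the midpoints of the nine edges of a triangular prism.
In each face of the prism, join the midpoints of consecutive edges by arrows,
running counterclockwise as seen from outside. These $18$ arrows cut the surface
into eleven regions, each bounded by an oriented cycle. Five regions lie inside
the faces, namely two triangles and three quadrangles. The other six are triangles
around the corners. Let $W$ consist of the rotations of the eleven cycles.

There are no loops, two vertices are joined by at most one arrow regardless of
direction, and opposite vertices of a quadrangle are not joined. So (C) holds for
$\chi=1$. Each arrow lies on one of the five cycles and on one of the six. If
$\gamma$ takes the constant value $\kappa$ on $W$, then
$$
5\kappa=\sum_{a\in Q_1}\gamma(a)=6\kappa ,
$$
and $\kappa=0$. Thus $\gamma$ is a cellular $1$-cocycle on the sphere, and hence a
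coboundary. By (\ref{first criterion}), the symmetric algebra $\Lambda(W,1)$ has
no outer derivations, whatever the field.

This algebra has a basis consisting of the $9$ trivial paths, the $18$ arrows, the
$12$ paths of length two in the quadrangles, and the $18+9$ elements dual to the
arrows and to the trivial paths. Its dimension is $66$.
\end{example}

\begin{sit}\label{design}
To reach two vertices we use the method of differences from design theory. Fix
integers $g_0=0,\ g_1=1,\ g_2,\dots,g_9$ with $g_i\equiv i\bmod2$ and
$g_{i+1}>2g_i$, and put $g=g_9$. The differences $g_i-g_j$ for $i\ne j$ are then
pairwise distinct. Let $M$ be a multiple of $8$ with $M/4-18>g$.

Consider two vertices joined by arrows $x_t$, $t\in\bbz/M$, which run in one
direction for even $t$ and in the other for odd $t$. Call $t'-t$ the {\em step\/}
of a path $x_tx_{t'}$, and $t''-t$ the {\em double step\/} of a path
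$x_tx_{t'}x_{t''}$. For each $t\in\bbz/M$ take the closed paths
$x_{t+g_{i_1}}x_{t+g_{i_2}}\cdots$ given by the two index sequences
$$
\mathrm{(A)}\quad 0,1,2,3,4,5,6,7,8,9
\qquad\text{and}\qquad
\mathrm{(B)}\quad 2,7,4,9,6,3,8,5 .
$$
The $18$ unordered pairs of cyclic neighbours in (A) and (B) are distinct. So these
paths use $18$ odd steps, with distinct absolute values at most $g$.

Let $\sigma_1<\dots<\sigma_{2h}$ be the odd integers between $0$ and $M/2$ that are
not among these absolute values, so that $2h=M/4-18$. For $1\le i\le h$ the
difference $\delta_i=\sigma_{h+i}-\sigma_i$ satisfies $g<\delta_i<M/2$. For each
$i$ and each $t$, take also
\begin{enumerate}
\item[(D)] the closed path that starts with $x_t$, has the steps $\sigma_{h+i}$ and
$-\sigma_i$ in alternation, and has length twice the order of $\delta_i$ in
$\bbz/M$.
\end{enumerate}
Let $W_2$ be the set of rotations of all paths of the types (A), (B) and (D).
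\end{sit}

\begin{lemma}\label{two vertices}
The set $W_2$ satisfies {\em (W2)} and {\em (S1)--(S4)}. If $\gamma$ is constant on
$W_2$, then $\gamma(x_{t+1})=-\gamma(x_t)$ for all $t$, and the constant is zero.
\end{lemma}

\begin{proof}
Every arrow occurs in a path of type (A). All elements of $W_2$ have length at
least six and no repeated arrow. For each odd $\sigma$ between $0$ and $M/2$,
exactly one of $\sigma$ and $-\sigma$ is used as a step. A path $x_tx_{t'}$ whose
step is used begins exactly one element of $W_2$. This proves (S1) and (S2).
Condition (S3) is void, as closed paths have even length.

For (S4) we must show that no two double steps of segments add up to zero modulo
$M$. The double steps in (D) are the $\delta_i$. Those in (A) and (B) are the
differences $g_j-g_i$ for the ordered pairs $ij$ in the list
$$
02,\ 24,\ 46,\ 68,\ 80,\ 82,\quad 13,\ 35,\ 57,\ 79,\ 91,\ 93 .
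$$
No pair occurs together with its reverse. So a sum of two of these differences is
nonzero, and its absolute value is at most $2g<M$. A sum that involves some
$\delta_i$ lies strictly between $0$ and $M$. This proves (S4).

Finally, for given $t$, the path of type (A) contains the same arrows as the path
of type (B), and in addition $x_t$ and $x_{t+1}$. Hence
$\gamma(x_t)+\gamma(x_{t+1})=0$. It follows that $\gamma$ vanishes on all closed
paths.
\end{proof}

\begin{proposition}\label{many vertices}
Let $r\ge2$, and let $M\ge2r$ be as in {\em (\ref{design})}. Let $Q'$ be the quiver
with vertices $1,\dots,r$, without loops, and with $M/2$ arrows from $i$ to $j$
whenever $i\ne j$. Then $Q'$ is the ordinary quiver of a symmetric algebra without
outer derivations.
\end{proposition}

\begin{proof}
Put a copy of $W_2$ on each unordered pair of vertices. For each pair
$2\le i<j\le r$ choose a triangle $1\to i\to j\to1$, in such a way that no arrow is
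used in two triangles. This is possible as $M/2\geq r$. Let $W$ consist of the
copies of $W_2$ and the rotations of the chosen triangles.

A segment of length two is closed if it comes from a copy of $W_2$, and is not
closed if it comes from a triangle. So (S1) and (S2) are inherited from $W_2$. In
the situation of (S3), the paths $ab$ and $bc$ are not closed. They thus lie in
chosen triangles, which coincide because they share $b$. In the situation of (S4),
the paths $abc$ and $cda$ are not closed. If both were segments, they would come
from one copy of $W_2$, contrary to Lemma (\ref{two vertices}).

Let $\gamma$ be constant on $W$. By Lemma (\ref{two vertices}) the constant is zero,
and $\gamma$ takes a single value $\gamma_{ij}=-\gamma_{ji}$ on all arrows from $i$
to $j$. With $\gamma_{11}=0$, the triangles give
$\gamma_{ij}=\gamma_{1j}-\gamma_{1i}$. Thus $W$ is taut, and (\ref{second criterion})
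applies.
\end{proof}

\noindent{\sc Proof of Theorem} (\ref{symmetric}): A quiver without loops on $r\ge2$
vertices is contained in the quiver $Q'$ of (\ref{many vertices}) once $M$ is large.

The converse is known \cite[Theorem 1.2]{BKL}, and the argument is short. Let
$\Lambda=kQ'/I$ be symmetric with trace form $\lambda$, and let $x$ be a loop at $i$.
Let $s\in e_i\Lambda e_i$ span the socle of $e_i\Lambda$. Then $s$ is annihilated by
the radical on both sides, and $\lambda(s)\ne0$. Sending $x$ to $s$ and all other
paths to zero defines a derivation of $\Lambda$. It is not inner, because $\lambda$
vanishes on commutators.

The last assertion follows, since a quiver with one vertex and at least one arrow has
a loop.\qed

\section{Concluding Remarks}

\begin{sit}
The algebras in (\ref{prism}) and (\ref{many vertices}) exist in every characteristic.
A proof of Linckelmann's conjecture on blocks must therefore use more about a block
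than that it is a split symmetric algebra and not semisimple. We do not claim that any
of our algebras is Morita equivalent to a block.
\end{sit}

\begin{sit}
Theorem (\ref{main}) falls short of a complete answer to our opening question in two
respects. First, we do not know whether its hypothesis on the field can be dropped,
even if one gives up self-injectivity. The simplest case left open is the quiver with
exactly two loops over $\mathbb Q$ or $\mathbb F_2$. Second, it does not treat quivers
that are not strongly connected. The examples of \cite{BL1} show that the answer for
these cannot be read off from the strongly connected components: a loop on its own
always carries an outer derivation, while a loop between a source and a sink need not.

Likewise, Theorem (\ref{symmetric}) determines the subquivers that occur for symmetric
algebras without outer derivations, but not the exact list of their quivers.
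\end{sit}

\end{document}
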